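\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hamiltonian-connectedness and pancyclicity\\ of tough $(P_4\cup P_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Wu, and Zhou showed that toughness 7 forces a Hamiltonian cycle in a $(P_4\cup P_1)$-free graph, and Chen lowered the constant to 1. We strengthen the conclusion in two directions, with an exact answer in each. First, every linear forest with at most $q$ edges on the vertex set of such a graph extends to a Hamiltonian cycle if and only if the scattering number is at most $-q$. In particular, the graph is Hamiltonian-connected if and only if its toughness exceeds 1. Second, we determine all 1-tough $(P_4\cup P_1)$-free graphs that are not pancyclic. It follows that toughness greater than $3/2$ forces pancyclicity, which is best possible. These results settle two cases left open by Zheng, Broersma, and Wang.

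\medskip
\noindent\textbf{Keywords:} Hamiltonian-connected graph; pancyclic graph; toughness; scattering number; cograph.

\noindent\textbf{AMS Subject Classification (2020):} 05C45, 05C38.
\end{abstract}

\section{Introduction}

A graph on $n\ge3$ vertices is \emph{Hamiltonian} if it has a cycle of length $n$, \emph{pancyclic} if it has cycles of all lengths from $3$ to $n$, and \emph{Hamiltonian-connected} if any two vertices are the ends of a spanning path. It is \emph{$H$-free} if none of its induced subgraphs is a copy of $H$. Write $c(G)$ for the number of components of $G$, and call $X\subseteq V(G)$ a \emph{cutset} if $c(G-X)\ge2$. The \emph{toughness}~\cite{Chvatal} and the \emph{scattering number}~\cite{Jung} of $G$ are
\[
\tau(G)=\min_X\frac{|X|}{c(G-X)}\qquad\text{and}\qquad s(G)=\max_X\bigl(c(G-X)-|X|\bigr),
\]
where $X$ ranges over all cutsets. Complete graphs have $\tau=\infty$ and $s=-\infty$. We call $G$ \emph{$t$-tough} when $\tau(G)\ge t$. Hamiltonicity requires $\tau\ge1$, or equivalently $s\le0$. Hamiltonian-connectedness requires $\tau>1$, or equivalently $s\le-1$.

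Chv\'atal~\cite{Chvatal} conjectured that sufficiently large constant toughness forces a Hamiltonian cycle. No constant below $9/4$ does so~\cite{BBV}, and a recent preprint~\cite{Proof} announces a proof with the constant $10^{29}$. For $P_4$-free graphs, also called \emph{cographs}, Jung~\cite{Jung} showed that both necessary conditions above are already sufficient.

Li, Broersma, and Zhang~\cite{LBZ} proved that forbidding one induced subgraph $H$ can make 1-toughness sufficient for Hamiltonicity only if $H$ is an induced subgraph of $P_4\cup P_1$. Nikoghosyan~\cite{Nikoghosyan} had conjectured that $P_4\cup P_1$ itself has this property. Shan~\cite{Shan} proved that toughness 23 suffices in $(P_4\cup P_1)$-free graphs, and Lu, Wu, and Zhou~\cite{LWZ} reduced this to 7. As reported in~\cite{CFL}, Chen~\cite{Chen} has since proved Nikoghosyan's conjecture.

Zheng, Broersma, and Wang studied the two stronger properties. In~\cite{ZBWconn} they showed that $\tau>1$ makes an $H$-free graph Hamiltonian-connected if $H$ is a proper induced subgraph of $P_4\cup P_1$, and that the only other candidate for $H$ is $P_4\cup P_1$. In~\cite{ZBWpan} they described the non-pancyclic 1-tough $H$-free graphs for the same proper subgraphs $H$, and gave infinite families of non-pancyclic examples for $H=P_4\cup P_1$. Both papers leave the case $H=P_4\cup P_1$ unresolved.

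We resolve this case for both properties. The main tool is an extension lemma (Lemma~\ref{lem:extension}). If a cycle through prescribed edges cannot be extended into an outside component, the lemma enlarges the neighborhood of that component to a cutset leaving many components. Its proof uses P\'osa's rotations~\cite{Posa}, and the enlargement is in the spirit of Woodall's hopping lemma~\cite{Woodall}. Applied to vertex-deleted subgraphs, it lets us identify the graphs that have no cycle of length $n-1$ (Lemma~\ref{lem:minusone}). A local argument then shortens cycles two vertices at a time (Lemma~\ref{lem:minustwo}).

A \emph{linear forest on $V(G)$} is a possibly empty union $L$ of disjoint nontrivial paths with vertices in $V(G)$. Its edges need not belong to $G$, and $G+L$ denotes the graph obtained by adding those that do not. Our first theorem is as follows.

\begin{theorem}\label{thm:forest}
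Let $G$ be a $(P_4\cup P_1)$-free graph on at least three vertices, and let $q\ge0$ be an integer. Then $s(G)\le-q$ if and only if, for every linear forest $L$ on $V(G)$ with at most $q$ edges, $G+L$ has a Hamiltonian cycle containing $L$. In particular, $G$ is Hamiltonian-connected if and only if $\tau(G)>1$.
\end{theorem}

The case $q=0$ is Chen's theorem, and we claim no novelty for it. We know~\cite{Chen} only through~\cite{CFL}, so we cannot compare methods. Our proof does not use Chen's result.

The second theorem involves some exceptional graphs. For disjoint nonempty graphs $F_1,\dots,F_k$, let $C_k[F_1,\dots,F_k]$ be their union together with all edges between $F_i$ and $F_{i+1}$, indices taken modulo $k$. This is a \emph{blow-up} of $C_k$ if every $F_i$ is edgeless.
\begin{itemize}
\item $C_6^+$ is a 6-cycle with one chord, joining two vertices at distance two.
\item $\cA$ consists of the graphs $C_6[K_2,K_1,F_3,F_4,F_5,K_1]$ in which $(F_3,F_4,F_5)$ is one of
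\[
(K_1,K_2,K_1),\quad (K_2,K_1,K_1),\quad (K_2,K_1,K_2),\quad \bigl(iK_1,(i+j-1)K_1,jK_1\bigr)\ \ (i,j\ge1).
\]
\item Let $R_r$ be the graph on $\{1,\dots,r\}$ in which $i$ and $j$ are adjacent when $i-j$ is odd or $\{i,j\}=\{1,r\}$. The family $\cB$ consists of the graphs obtained from disjoint copies of $R_r$ and $R_m$, where $r,m\ge4$ are not both even, by identifying the edge $\{1,r\}$ with the edge $\{1,m\}$.
\end{itemize}

\begin{theorem}\label{thm:pancyclic}
Let $G$ be a 1-tough $(P_4\cup P_1)$-free graph on $n\ge3$ vertices. Then $G$ fails to be pancyclic if and only if it is bipartite, a blow-up of $C_5$, or a member of $\{C_6^+\}\cup\cA\cup\cB$.

More precisely, if $G$ is not bipartite and $G\notin\cB$, then $G$ has a cycle of every length $k$ with $3\le k\le n$, except for $k=3$ when $G$ is a blow-up of $C_5$, for $k=4$ when $G\in\{C_5,C_6^+\}$, and for $k=5$ when $G\in\cA$.
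\end{theorem}

Non-pancyclic examples were already known from~\cite{ZBWpan}; our contribution is a complete list. In terms of toughness the two theorems give the following, and each of the three statements is sharp (Remark~\ref{rem:sharp}).

\begin{corollary}\label{cor:tough}
Let $G$ be a $(P_4\cup P_1)$-free graph on $n\ge3$ vertices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\tau(G)>1$, then $G$ is Hamiltonian-connected and has cycles of all lengths from $4$ to $n$.
\item If $\tau(G)>3/2$, then $G$ is pancyclic.
\item If $\tau(G)\ge t\ge1$, then every linear forest of $G$ with at most $\ceil{2t}-2$ edges lies on a Hamiltonian cycle.
\end{enumerate}
\end{corollary}

The extension lemma also yields a local form of Nikoghosyan's conjecture, valid in arbitrary graphs. Let $c_S(G-X)$ be the number of components of $G-X$ that meet a set $S$.

\begin{theorem}\label{thm:local}
Let $G$ be any graph, and let $S$ be a set of at least three vertices, none of which is the isolated vertex of an induced $P_4\cup P_1$. Then $G$ has a cycle containing $S$ if and only if $c_S(G-X)\le\max\{1,|X|\}$ for every $X\subseteq V(G)$.
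\end{theorem}

Section~2 fixes notation and collects facts on prescribed edges and cographs. Section~3 proves the extension lemma and the lemmas on cycle lengths. Section~4 deduces the results stated above.

\section{Preliminaries}

Graphs are finite and simple. For a vertex set or subgraph $H$ of $G$, let $N(H)$ be the set of vertices outside $H$ with a neighbor in $H$, and let $N[H]$ consist of $N(H)$ and the vertices of $H$. A vertex is \emph{complete} to a set if it is adjacent to all of its members, \emph{anticomplete} to it if it is adjacent to none, and \emph{mixed} on it otherwise. We use $(P_4\cup P_1)$-freeness in two equivalent forms: every vertex outside an induced $P_4$ has a neighbor on it, and the nonneighbors of any vertex induce a cograph.

On an oriented cycle $C$, the successor and predecessor of $x$ are $x^+$ and $x^-$. A \emph{$k$-chord} of $C$ is an edge not on $C$ that joins the ends of a subpath of $C$ with $k$ edges. The \emph{middle} of a 2-chord $x^-x^+$ is $x$.

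We quote two classical results.

\begin{lemma}[Seinsche~\cite{Seinsche}]\label{lem:seinsche}
The complement of a connected cograph on at least two vertices is disconnected.
\end{lemma}

The vertex sets of the components of the complement are called \emph{co-components}. Distinct co-components are complete to each other, so every independent set lies in a single co-component.

\begin{lemma}[H\"aggkvist--Thomassen~\cite{HT}]\label{lem:HT}
For $k\ge1$, any $k$ independent edges of a $(k+1)$-connected graph lie on a common cycle.
\end{lemma}

We need the following standard consequence.

\begin{lemma}\label{lem:start}
In a $(q+2)$-connected graph, every linear forest with $q$ edges lies on a cycle.
\end{lemma}

\begin{proof}
This is clear for $q=0$. Otherwise let the forest consist of $k$ paths. Deleting their $q-k$ inner vertices leaves a $(k+2)$-connected graph. Join the two ends of each path by an edge, if they are not yet adjacent. Lemma~\ref{lem:HT} gives a cycle through these $k$ edges, and we replace each of them by its path.
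\end{proof}

A path of a graph $D$ is \emph{near-spanning} if it misses exactly one vertex of $D$. A path $P$ of $G$ is \emph{rigid} if $G[V(P)]$ has no near-spanning path with the same ends as $P$.

\begin{lemma}\label{lem:rigid}
Let $a_1\cdots a_r$, with $r\ge2$, be a rigid path whose vertices induce a cograph $D$. Call $A=\{a_i:i\text{ odd}\}$ and $B=\{a_i:i\text{ even}\}$ its classes.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $A$ is complete to $B$, and no edge, except possibly $a_1a_r$, lies inside a class.
\item Distinct vertices $u,v$ are the ends of a near-spanning path of $D$ in each of these cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $r$ is even and $u,v$ lie in the same class;
\item $r$ is odd and $u,v$ lie in different classes;
\item $r$ is odd, $a_1a_r\in E(D)$, and $\{u,v\}\ne\{a_1,a_r\}$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
By rigidity, $a_i$ and $a_{i+2}$ are never adjacent. Hence each class lies in one co-component of $D$. By Lemma~\ref{lem:seinsche}, the classes are exactly the co-components, so $A$ is complete to $B$. Alternating paths now give (a) and (b).

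Let $e$ be an edge inside a class. Suppose that $r=2p$; by symmetry, let $e$ lie in $A$. Order $A$, beginning with $a_1$, so that the ends of $e$ are consecutive. Put distinct vertices of $B\setminus\{a_r\}$ into the other $p-2$ gaps, and append $a_r$. This near-spanning path contradicts rigidity.

Thus $r=2p+1$, $|A|=p+1$, and $|B|=p$. Let $u,v$ be distinct vertices of one class. There is a near-spanning $(u,v)$-path in each of two situations.
\begin{itemize}
\item If $u$, $v$, and $e$ lie in $A$ and $e\ne uv$, order $A$ from $u$ to $v$ with the ends of $e$ consecutive, and put distinct vertices of $B$ into the other $p-1$ gaps.
\item If $e$ lies in the class not containing $u,v$, regard $e$ as a single vertex. Take an alternating $(u,v)$-path through it with $2p-1$ terms, and expand $e$ again.
\end{itemize}
Taking $\{u,v\}=\{a_1,a_r\}$ shows that $e=a_1a_r$, which proves (1). Taking $e=a_1a_r$ and using (b) proves (c).
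\end{proof}

\section{Structural lemmas}

\subsection{Extending a cycle through prescribed edges}

In this subsection, neighborhoods and components always refer to $G$, not to $G+L$. The first lemma does not assume that $G$ is $(P_4\cup P_1)$-free.

\begin{lemma}\label{lem:extension}
Let $L$ be a linear forest on $V(G)$ with $q$ edges, let $C$ be a cycle of $G+L$ containing $L$, and let $S\subseteq V(C)$. Let $H$ be a component of $G-V(C)$ such that $|N(H)|\ge2$ and $G-N[H]$ is a cograph. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G+L$ has a cycle containing $L$, the set $S\cup N(H)$, and a vertex of $H$.
\item There is a set $X$ with $N(H)\subseteq X\subseteq V(C)$ and $c_S(G-X)\ge|X|-q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails. Orient $C$, and call the edges of $L$ \emph{marked}. All unmarked edges of $G+L$ belong to $G$.

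Let $N(H)\subseteq X\subseteq V(C)$. A path $R$ of $(G+L)-V(H)$ is \emph{$X$-admissible} if it contains $S\cup X$ and all marked edges, and every edge of $R$ incident with $X$ belongs to $C$. We call $X$ \emph{blocking} if no $X$-admissible path has both ends in $X$. The set $N(H)$ is blocking, since otherwise we could close such a path through $H$ and obtain (i). Fix an inclusion-maximal blocking set $X$.

As $|X|\ge2$, the vertices of $X$ divide $C$ into arcs, each with two distinct ends in $X$ and no inner vertex in $X$. An arc is \emph{free} if it has no marked edge. Then
\begin{equation}\label{eq:free}
\text{every free arc has an inner vertex in }S,
\end{equation}
since otherwise deleting its edges and inner vertices from $C$ would leave an $X$-admissible path with both ends in $X$. In particular, every edge of $C$ inside $X$ is marked.

For a vertex set or subgraph $Z$, let $\ell(Z)$ be the sum of the degrees in $L$ of its vertices. For a component $K$ of $G-X$, let $e(K)$ be the number of unmarked edges of $C$ between $K$ and $X$. Summing over all components gives $\sum_K e(K)=2|X|-\ell(X)$ and $\sum_K\ell(K)=2q-\ell(X)$. Hence
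\begin{equation}\label{eq:sum}
\sum_K\bigl(e(K)-\ell(K)\bigr)=2(|X|-q).
\end{equation}
Deleting $X$ and the marked edges from $C$ leaves disjoint paths, each contained in a component of $G-X$. The cycle $C$ enters and leaves each of these paths by a marked edge or by an unmarked edge incident with $X$. A path in $K$ therefore contributes $2$, $0$, or $-2$ to $e(K)-\ell(K)$, and it contributes $2$ only if it is the interior of a free arc. So $e(K)-\ell(K)$ is even, and by \eqref{eq:free} it is positive only if $K$ meets $S$. If $e(K)-\ell(K)\le2$ for every $K$, then \eqref{eq:sum} gives (ii).

Suppose, for a contradiction, that some component $K$ satisfies
\begin{equation}\label{eq:heavy}
e(K)\ge\ell(K)+4.
\end{equation}
Then $K$ contains the interiors of two free arcs. In particular $K\ne H$, so $K$ is a connected cograph on at least two vertices. Put
\[
\begin{aligned}
U^+&=\{x^+\in V(K):x\in X,\ xx^+\text{ is unmarked}\},\\
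U^-&=\{x^-\in V(K):x\in X,\ x^-x\text{ is unmarked}\}.
\end{aligned}
\]
Both sets have at least two elements. Moreover,
\begin{equation}\label{eq:indep}
\text{no two vertices of $U^+$ are adjacent or have a common neighbor in $V(K)\setminus V(C)$.}
\end{equation}
Indeed, if $x^+,y^+$ were such a pair, we could delete $xx^+$ and $yy^+$ from $C$ and join $x^+$ to $y^+$, directly or through the common neighbor. This would give an $X$-admissible $(x,y)$-path. The same statement holds for $U^-$. Thus $U^+$ lies in one co-component $Q$ of $K$, and $U^-$ lies in one co-component $Q'$.

We claim that $Q=Q'$. Suppose not, and take two free arcs $xa\cdots by$ and $x'a'\cdots b'y'$ with interiors in $K$, written in the direction of $C$. Then $a,a'\in Q$ and $b,b'\notin Q$. The path $a\cdots b$ has an edge $zz^+$ with $z\in Q$ and $z^+\notin Q$, and then $zb',a'z^+\in E(G)$. Remove $a'\cdots b'$ from its place on $C$, and replace $zz^+$ by $zb'\cdots a'z^+$. The result is an $X$-admissible $(x',y')$-path. This contradiction proves the claim.

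Put $W=V(K)\setminus Q$. This set is nonempty by Lemma~\ref{lem:seinsche}, and it is complete to $U^+\cup U^-$. By \eqref{eq:indep}, $W\subseteq V(C)$. By the maximality of $X$, some $(X\cup W)$-admissible path has both ends in $X\cup W$, and this path is also $X$-admissible. Among all $X$-admissible paths with both ends in $X\cup W$, choose $R$ with the fewest ends in $W$. Since $X$ is blocking, $R$ has an end $w\in W$. Traverse $R$ from $w$.

Every vertex of $X$ that is an inner vertex of $R$ has both of its $C$-edges on $R$. At most one vertex of $X$ is an end of $R$, and it has one of its $C$-edges on $R$. By \eqref{eq:heavy}, $R$ therefore contains at least $\ell(K)+3$ unmarked edges between $K$ and $X$. Suppose that all of them are traversed from $K$ to $X$. Then $R$ leaves $K$ at least $\ell(K)+3$ times, but enters $K$ only along marked edges, and so at most $\ell(K)$ times. This is impossible.

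Hence $R$ traverses an unmarked edge $xu$ from $x\in X$ to $u\in V(K)$. This edge belongs to $C$, so $u\in U^+\cup U^-$ and $wu\in E(G)$. Now $R-xu+wu$ is an $X$-admissible path in which the end $w$ has been replaced by $x$. This contradicts the choice of $R$.
\end{proof}

\begin{lemma}\label{lem:spanning}
Let $G$ be a $(P_4\cup P_1)$-free graph on at least three vertices, and let $L$ be a linear forest on $V(G)$ with $q$ edges. If $s(G)\le-q$, then $G+L$ has a Hamiltonian cycle containing $L$.
\end{lemma}

\begin{proof}
We may assume that $G$ is not complete. Every cutset has at least $q+2$ vertices, so $G+L$ has a cycle containing $L$ by Lemma~\ref{lem:start}. Let $C$ be a longest one, and suppose that $G-V(C)$ has a component $H$. Then $G-N[H]$ is a cograph. The set $N(H)$ is either a cutset or all of $V(C)$, and in both cases $|N(H)|\ge\max\{2,q+1\}$.

Apply Lemma~\ref{lem:extension} with $S=V(C)$. Outcome (i) contradicts the choice of $C$. In outcome (ii), $G-X$ has at least $|X|-q\ge1$ components besides $H$. Thus $X$ is a cutset with $c(G-X)-|X|\ge1-q$, a contradiction.
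\end{proof}

\subsection{Cycles missing exactly one vertex}

For the rest of Section~3, $G$ is a $(P_4\cup P_1)$-free graph on $n$ vertices.

\begin{lemma}\label{lem:minusone}
If $n\ge4$ and $G$ is Hamiltonian but has no $(n-1)$-cycle, then $G$ is bipartite, $G=C_5$, or $G\in\cB$.
\end{lemma}

\begin{proof}
Fix an oriented Hamiltonian cycle $C$. Every subpath of $C$ is rigid, and in particular $C$ has no 2-chord. Lemma~\ref{lem:rigid} therefore applies to every nontrivial subpath to which some other vertex is anticomplete. A cutset of order two leaves exactly two components, each spanned by a subpath of $C$.

\medskip
\noindent\emph{Case 1. Some cutset $\{x,x'\}$ leaves two components of order at least two.}

Write $C=xa_1\cdots a_rx'b_1\cdots b_mx$ with $r,m\ge2$, and put $a_0=x$ and $a_{r+1}=x'$. The vertex $b_{m-1}$ is anticomplete to $a_0\cdots a_r$, and $b_2$ is anticomplete to $a_1\cdots a_{r+1}$. Apply Lemma~\ref{lem:rigid}(1) to these two paths. Apart from the pair $\{x,x'\}$, all pairs $a_i,a_j$ with $i-j$ odd are adjacent, and the only other possible edges $a_ia_j$ are $a_0a_r$ and $a_1a_{r+1}$ with $r$ even. If $r$ is even and $a_0a_r\in E(G)$, then $r\ge4$, and the path
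\[
a_0a_ra_1a_2\cdots a_{r-2}a_{r+1}
\]
contradicts rigidity. The edge $a_1a_{r+1}$ is excluded symmetrically. Hence $a_0,\dots,a_{r+1}$ induce $R_{r+2}$, possibly without the edge $xx'$. In the same way, the other side induces $R_{m+2}$, possibly without $xx'$.

If $xx'\in E(G)$, then $G\in\cB$, unless $r$ and $m$ are both even, in which case $G$ is bipartite. If $xx'\notin E(G)$ and $r\equiv m\pmod2$, then $G$ is bipartite. Otherwise $xx'\notin E(G)$ and, say, $r$ is even and $m$ is odd. Then $b_2$ is anticomplete to the induced path $xa_1a_rx'$, a contradiction.

\medskip
\noindent\emph{Case 2. There is a cutset of order two, but Case~1 does not apply.}

Write $C=xa_1\cdots a_rx'bx$, where $b$ has degree two in $G$. Then $xx'\notin E(G)$. If $n\le6$, the absence of 2-chords shows that $G$ is bipartite or $C_5$. So let $r\ge4$. Lemma~\ref{lem:rigid} applies to $a_1\cdots a_r$; let $D,A,B$ be as in that lemma. Since $G$ has no $(n-1)$-cycle,
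\begin{equation}\label{eq:nopath}
\text{no near-spanning path of $D$ runs from a neighbor of $x$ to a neighbor of $x'$.}
\end{equation}
As Case~1 does not apply, $\{a_1,a_r\}$ is not a cutset. By symmetry, we may assume that $x$ has a neighbor $a_j$ with $1<j<r$.

Suppose that $r$ is odd. By \eqref{eq:nopath} and Lemma~\ref{lem:rigid}(2b), neither $x$ nor $x'$ has a neighbor in $B$. By \eqref{eq:nopath} and Lemma~\ref{lem:rigid}(2c), applied to $a_j$ and $a_r$, we have $a_1a_r\notin E(G)$. Thus $G$ is bipartite, with sides $A\cup\{b\}$ and $B\cup\{x,x'\}$.

Suppose that $r$ is even. By \eqref{eq:nopath} and Lemma~\ref{lem:rigid}(2a), $a_j\in A$. As Case~1 does not apply, $\{x,a_r\}$ is not a cutset, so $x'$ has a neighbor $a_i\ne a_r$. One of the neighbors $a_1,a_j\in A$ of $x$ differs from $a_i$, so the same two facts give $a_i\in B$. Continue the path $a_1xa_ja_ix'a_r$ alternately through the remaining vertices of $A$ and $B$, and return to $a_1$. This cycle misses only $b$, a contradiction.

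\medskip
\noindent\emph{Case 3. $G$ is 3-connected.}

Call a cutset $X$ \emph{tight} if $c(G-X)=|X|$. For such a set, no two vertices of $X$ are consecutive on $C$, and each of the $|X|$ paths of $C-X$ spans a component of $G-X$.

For every vertex $w$, the graph $G-w$ is not Hamiltonian. By Lemma~\ref{lem:spanning} with $q=0$, it has a cutset $Z$ with $c(G-w-Z)\ge|Z|+1$. Since $G$ is 1-tough, $Z\cup\{w\}$ is tight. Hence the inclusion-maximal tight sets cover $V(G)$. If each of them leaves only one-vertex components, then each consists of every second vertex of $C$ and has independent complement. Both sets of this form must then occur, and $G$ is bipartite.

It remains to rule out a maximal tight set $X$ for which $G-X$ has a component $D$ of order $r\ge2$. Let $C$ traverse $D$ as $xa_1\cdots a_rx'$ with $x,x'\in X$, and put $Y=V(G)\setminus(X\cup V(D))$. Since $|X|\ge3$, the graph $G[Y]$ has at least two components. Every vertex of $X$ has a neighbor on $C$ that lies in $Y$. We claim that
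\begin{equation}\label{eq:complete}
N(D)\text{ is complete to }Y.
\end{equation}

First let $z\in X$ be mixed on $D$. Choose an edge $uv$ of $D$ with $zu\in E(G)$ and $zv\notin E(G)$, and a neighbor $y\in Y$ of $z$. The path $yzuv$ is induced, so $z$ is complete to every component of $G[Y]$ not containing $y$. Repeating this with $y$ in one of those components shows that $z$ is complete to $Y$.

To prove \eqref{eq:complete}, it now suffices to show that no vertex of $X$ is complete to $D$. We have $xa_2,x'a_{r-1}\notin E(G)$. In particular $x$ is mixed on $D$, and hence complete to $Y$. Suppose that some $z\in X\setminus\{x,x'\}$ is adjacent to $a_2$. Go from $x$ to $z^-\in Y$, backwards along $C$ to $a_2$, then to $z$, and forwards along $C$ to $x$. This cycle misses only $a_1$, a contradiction. So \eqref{eq:complete} holds.

The path $C-V(D)$ spans $G-V(D)$ and has both ends in $N(D)$. On this path, all neighbors of the vertices of $N(D)$ lie in $Y$. By \eqref{eq:complete} we may permute the vertices of $N(D)$ along it, so
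\begin{equation}\label{eq:outside}
\text{any two vertices of $N(D)$ are the ends of a spanning path of $G-V(D)$.}
\end{equation}
If $r=2$, then $|N(D)|\ge3$ implies that $a_1$ or $a_2$ has two neighbors in $X$, and \eqref{eq:outside} gives an $(n-1)$-cycle. So $r\ge3$. By Menger's theorem there are three independent edges between $D$ and $X$.

Lemma~\ref{lem:rigid} applies to $a_1\cdots a_r$; let $A,B$ be its classes. If $r$ is odd and $a_1a_r\notin E(G)$, then $D-B$ consists of $|B|+1$ isolated vertices. Then $X\cup B$ is tight, contrary to maximality. Hence $r$ is even or $a_1a_r\in E(G)$. By Lemma~\ref{lem:rigid}(2a) or (2c), two of the three independent edges have their ends in $D$ joined by a near-spanning path of $D$. Together with \eqref{eq:outside}, this gives an $(n-1)$-cycle, a contradiction.
\end{proof}

\subsection{Shortening a cycle by two}

\begin{lemma}\label{lem:minustwo}
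If $G$ has a $k$-cycle with $k\ge8$, then it has a $(k-2)$-cycle.
\end{lemma}

\begin{proof}
Suppose not, and let $C=v_0v_1\cdots v_{k-1}v_0$ be a $k$-cycle. It has no 3-chord. The middles of any two 2-chords are consecutive on $C$, since otherwise both could be skipped. We may thus assume that every middle is $v_{k-1}$ or $v_0$. Then $v_iv_j\notin E(G)$ whenever $0\le i<j\le7$ and $j-i\in\{2,3\}$.

The vertex $v_5$ has a neighbor on the induced path $v_0v_1v_2v_3$, and $v_0$ has a neighbor on the induced path $v_2v_3v_4v_5$. So $v_0v_5$ is an edge, or both $v_0v_4$ and $v_1v_5$ are edges. Shifting the indices by two, $v_2v_7$ is an edge, or both $v_2v_6$ and $v_3v_7$ are edges. Accordingly, $G$ contains one of the paths
\[
v_0v_5v_4v_3v_2v_7,\qquad v_0v_5v_6v_2v_3v_7,\qquad v_0v_4v_5v_1v_2v_7,\qquad v_0v_4v_3v_2v_6v_7.
\]
Substituting it for $v_0v_1\cdots v_7$ gives a $(k-2)$-cycle.
\end{proof}

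\subsection{Cycles of length three, four, and five}

\begin{lemma}\label{lem:four}
Every 7-cycle of $G$ has a 3-chord, or two 2-chords with consecutive middles. If $G$ has a cycle of length at least seven, then it has a 4-cycle.
\end{lemma}

\begin{proof}
Suppose that a 7-cycle $v_0\cdots v_6v_0$ violates the first statement. Its middles are pairwise nonconsecutive, so after rotating the labels they all lie in $\{v_0,v_3,v_5\}$. Then $v_0v_1v_2v_3$ is an induced path to which $v_5$ is anticomplete, a contradiction.

A 3-chord creates a 4-cycle, and so do two 2-chords with consecutive middles. By Lemma~\ref{lem:minustwo}, it remains to consider an 8-cycle $v_0\cdots v_7v_0$. We may assume that it has no 3-chord, and also no 2-chord, since a 2-chord creates a 7-cycle. Now $v_5$ has a neighbor on $v_0v_1v_2v_3$, which must be $v_1$. Similarly $v_0v_4\in E(G)$, and $v_0v_1v_5v_4v_0$ is a 4-cycle.
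\end{proof}

\begin{lemma}\label{lem:five}
If $G$ is Hamiltonian and has a 7-cycle but no 5-cycle, then $G\in\cA$.
\end{lemma}

\begin{proof}
A 7-cycle of $G$ has no 3-chord and no two 2-chords with nonconsecutive middles, as either would create a 5-cycle. By Lemma~\ref{lem:four}, it induces a copy $J$ of $C_6[K_2,K_1,K_1,K_1,K_1,K_1]$. Name its parts $\{v_1,v_1'\},\{v_2\},\dots,\{v_6\}$.

Let $w\notin V(J)$. No two neighbors of $w$ are joined by a path of length three in $J$. The paths $v_1v_6v_1'v_2$, $v_1v_1'v_2v_3$, $v_1v_2v_3v_4$ and their mirror images join $v_1$ to each of $v_2,\dots,v_6$. Since $w$ has a neighbor on $v_2v_3v_4v_5$, it is not adjacent to $v_1$, and likewise not to $v_1'$. Also, $w$ has at most one neighbor in each of $\{v_2,v_6\}$, $\{v_2,v_5\}$, and $\{v_3,v_6\}$. There are three possibilities.
\begin{itemize}
\item If $w$ is adjacent to $v_2$, it misses $v_5$ and $v_6$, and the path $v_4v_5v_6v_1$ forces $wv_4\in E(G)$.
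\item If $w$ is adjacent to $v_6$, then symmetrically it misses $v_2$ and $v_3$, and $wv_4\in E(G)$.
\item If $w$ misses $v_2$ and $v_6$, the paths $v_6v_1v_2v_3$ and $v_5v_6v_1v_2$ force $wv_3,wv_5\in E(G)$.
\end{itemize}
Thus, for exactly one $i\in\{3,4,5\}$, the vertex $w$ has the same neighbors as $v_i$ in $J-v_i$. This index is determined by the adjacency of $w$ to $v_2$ and $v_6$. Let $V_i$ consist of $v_i$ and all vertices with index $i$.

Replacing $v_3$ by any vertex of $V_3$ gives another induced copy of $J$. Applying the above to these copies shows that $V_3$ is complete to $V_4$ and anticomplete to $V_5$. Symmetrically, $V_5$ is complete to $V_4$. Hence
\[
G=C_6[K_2,K_1,F_3,F_4,F_5,K_1],\qquad F_i=G[V_i].
\]
Since $\{v_2,v_6\}$ is a cutset, a Hamiltonian cycle contains a spanning path $P$ of $G[V_3\cup V_4\cup V_5]$ from $V_3$ to $V_5$. If $F_3,F_4,F_5$ are edgeless, then $P$ alternates between $V_3\cup V_5$ and $V_4$. So $|V_4|=|V_3|+|V_5|-1$, and $G\in\cA$.

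Suppose that $F_4$ has an edge $yy'$. A third vertex $z\in V_4$ would give the 5-cycle $v_3yy'v_5zv_3$. A second vertex $z\in V_3$ would give the 5-cycle $v_2v_3yy'zv_2$, and similarly for $V_5$. Hence $(F_3,F_4,F_5)=(K_1,K_2,K_1)$.

By symmetry, it remains to suppose that $F_3$ has an edge $yy'$. A third vertex $z\in V_3$ would give the 5-cycle $v_2yy'v_4zv_2$, and a second vertex $z\in V_4$ would give the 5-cycle $yy'v_4v_5zy$. Hence $F_3=K_2$ and $F_4=K_1$. Then $V_5$ is spanned by a subpath of $P$. So either $F_5=K_1$, or $F_5$ has an edge and the same argument gives $F_5=K_2$.
\end{proof}

Triangle-free $(P_4\cup P_1)$-free graphs were studied in~\cite{ZBWtri}. We need only the following elementary fact about them.

\begin{lemma}\label{lem:three}
If $G$ is triangle-free and not bipartite, then it is a blow-up of $C_5$.
\end{lemma}

\begin{proof}
A shortest odd cycle is induced, and an induced cycle of length at least seven contains an induced $P_4\cup P_1$. So $G$ has an induced cycle $v_1\cdots v_5v_1$. Every other vertex has a neighbor among any four of the $v_i$, and hence at least two neighbors on the cycle. As there is no triangle, these neighbors are exactly $v_{i-1}$ and $v_{i+1}$ for some $i$.

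The sets $V_i=N(v_{i-1})\cap N(v_{i+1})$ therefore partition $V(G)$. Each $V_i\cup V_{i+2}$ lies in $N(v_{i+1})$ and so is independent. Replacing $v_i$ by any $w\in V_i$ gives another induced 5-cycle. Each vertex of $V_{i+1}$ has two neighbors on it, and one of them must be $w$. Thus $V_i$ is complete to $V_{i+1}$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
If $s(G)\le-q$, then Lemma~\ref{lem:spanning} applies to every $L$ with at most $q$ edges.

Conversely, assume that all these forests extend, and let $X$ be a cutset. The empty forest shows that $G$ is Hamiltonian, so $X\ne\varnothing$. Put $k=\min\{q,|X|-1\}$, and let $L$ be a linear forest with $k$ edges whose vertices lie in $X$. Deleting $X$ from a Hamiltonian cycle of $G+L$ containing $L$ leaves at most $|X|-k$ paths of $G$. Hence $2\le c(G-X)\le|X|-k$. This forces $k=q$, and so $s(G)\le-q$.

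Finally, a Hamiltonian cycle of $G+uv$ through $uv$ yields a spanning $(u,v)$-path of $G$. Thus the case $q=1$ shows that $\tau(G)>1$ implies Hamiltonian-connectedness. The converse holds in every graph: deleting a cutset $X$ from a spanning path with both ends in $X$ leaves at most $|X|-1$ paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pancyclic}]
We first check that each listed graph misses a cycle length. Bipartite graphs and blow-ups of $C_5$ have no triangle, and $C_5$ and $C_6^+$ have no 4-cycle.

Let $G\in\cA$. If $F_3,F_4,F_5$ are edgeless, then every odd cycle uses the edge of the first part $K_2$, and so is a triangle or has length at least seven. In the other three graphs, every cycle either meets all six parts or has at most four vertices. So $G$ has no 5-cycle, although $n\ge7$.

Let $G\in\cB$ be formed from $R_r$ and $R_m$ with common edge $xx'$, so that $n=r+m-2$. A cycle within one of the two pieces has length at most $n-2$. Any other cycle consists of two $(x,x')$-paths, one in each piece and neither equal to the edge $xx'$. Their lengths have the parities of $r-1$ and $m-1$, so the length of the cycle has the parity of $n$. Thus $G$ has no $(n-1)$-cycle.

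Now let $G$ be 1-tough and $(P_4\cup P_1)$-free, not bipartite, and not in $\cB$. By Lemma~\ref{lem:spanning}, $G$ is Hamiltonian. We may assume that $n\ge4$ and $G\ne C_5$. By Lemma~\ref{lem:minusone}, $G$ has an $(n-1)$-cycle. Starting from the lengths $n$ and $n-1$, Lemma~\ref{lem:minustwo} gives every length $k$ with $6\le k\le n$. Three lengths remain.

If $n\in\{5,6\}$, we already have a 5-cycle. If $n\ge7$, then $G$ has a 7-cycle, and Lemma~\ref{lem:five} gives a 5-cycle unless $G\in\cA$.

If $n\in\{4,5\}$, we already have a 4-cycle, and if $n\ge7$, Lemma~\ref{lem:four} gives one. Let $n=6$. A 3-chord of a Hamiltonian cycle creates a 4-cycle, and so do any two 2-chords. Since $G$ is not bipartite, it has a 4-cycle unless $G=C_6^+$.

Finally, by Lemma~\ref{lem:three}, $G$ has a triangle unless it is a blow-up of $C_5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tough}]
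Bipartite graphs on at least three vertices have toughness at most 1. So do $C_5$, $C_6^+$, and the members of $\cA\cup\cB$, since each has a cutset of order two. Hence (1) follows from Theorems~\ref{thm:forest} and~\ref{thm:pancyclic}.

In a blow-up of $C_5$, some two nonconsecutive parts contain at least $2n/5$ vertices in total. Deleting the other three parts shows that the toughness is at most $3/2$. This gives (2).

If $\tau(G)\ge t\ge1$, every cutset $X$ satisfies $|X|-c(G-X)\ge(t-1)c(G-X)\ge2t-2$. Thus $s(G)\le2-\ceil{2t}$, and (3) follows from Theorem~\ref{thm:forest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Deleting $X$ from a cycle leaves at most $\max\{1,|X|\}$ components, so the condition is necessary. Assume that it holds. We may assume that $S$ is not a clique. No set of order at most one separates two vertices of $S$, so by Menger's theorem some cycle contains two nonadjacent vertices of $S$.

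Let $S'$ be a largest subset of $S$ that lies on a cycle, and suppose that there is a vertex $v\in S\setminus S'$. No cycle containing $S'$ contains $v$. Choose a cycle $C$ containing $S'$ so that the component $H$ of $G-V(C)$ containing $v$ is as small as possible. The hypothesis on $v$ shows that $G-N[H]$ is a cograph. Also $|N(H)|\ge2$, because $|S'|\ge2$ and $N(H)$ separates $v$ from $S'\setminus N(H)$.

Apply Lemma~\ref{lem:extension} to $S'$ with the empty forest. In outcome (i), the new cycle contains $S'\cup N(H)$ and a vertex of $H$. Deleting it leaves $v$ in a component properly contained in $H$, contrary to the choice of $C$. In outcome (ii), $G-X$ has at least $|X|$ components meeting $S'$, and $H$ is a further component meeting $S$. This contradicts the assumed condition.
\end{proof}

\begin{remark}\label{rem:sharp}
The graph $K_{m,m}$ with $m\ge3$ has toughness 1, is not Hamiltonian-connected, and has no odd cycle. So Corollary~\ref{cor:tough}(1) fails at $\tau=1$. The blow-up of $C_5$ with parts of order three has no triangle and has toughness $3/2$: each cutset either contains exactly two whole parts and leaves at most four components, or contains at least three and leaves at most six. So (2) fails at $\tau=3/2$. The join of $K_{\ceil{2t}}$ and $2K_1$ is $t$-tough, and a spanning path of this $K_{\ceil{2t}}$ has $\ceil{2t}-1$ edges and lies on no Hamiltonian cycle. So the number of edges in (3) cannot be increased.

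No member of $\{C_6^+\}\cup\cA\cup\cB$ can be omitted from Theorem~\ref{thm:pancyclic}. Each is Hamiltonian by construction, and in each the nonneighbors of any vertex induce a cograph. In $C_6^+$ there are at most three of them. In $C_5[F_1,\dots,F_5]$ or $C_6[F_1,\dots,F_6]$ with cographs $F_i$, they induce a graph built from cographs by joins and disjoint unions. In a member of $\cB$, they induce the disjoint union of an edgeless graph and an induced subgraph of one piece $R_r$, which is a cograph.

Our arguments do not determine which path lengths occur between two given vertices when $\tau>1$, and we leave that question open.
\end{remark}

\end{document}
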